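# The critical exponent of mixing-induced activity in non-uniform open flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized mixing can sustain an active field in a stream that would otherwise wash it out. We determine the law of this transition for steady periodic, quasi-periodic and random throughflows in any dimension. The critical exponent is independent of the mixer and is read off from a convex set of spatial growth rates of the unmixed flow. The same exponent governs the relaxation in time on both sides of the threshold. The formula of Straube and Pikovsky for a uniform stream turns out to be the smallest exponent possible at a given mean velocity, and every larger value occurs. For Poiseuille flow at large Péclet number we obtain the exponent in closed form.

## 1. Introduction

A population or a reacting solute persists in a stream only if it spreads upstream faster than it is carried away. A stirred zone can tip this balance and seed the whole downstream region, an effect of interest in microreactors and in plankton ecology [1, 2]. Real streams have shear, cells and irregular eddies along their entire length. We ask how this structure affects the onset of activity.

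We consider a concentration $u(x,t)$ obeying

$$\partial_tu+[V(x)+W(x,t)]\cdot\nabla u=\nabla\cdot[(D_0+D_{mix}(x,t))\nabla u]+au(1-u^p),\tag{1}$$

with $a,p,D_0>0$. The domain is $\mathbb R^d\times\mathbb T$, where $d\ge1$ and the cross-section $\mathbb T$ is a flat torus, possibly a point. The expressions $|x|$ and $k\cdot x$ refer to the $\mathbb R^d$ component. We write $B(y,r)=\{x:|x-y|\le r\}$ and $B_r=B(0,r)$.

The throughflow $V$ is bounded and Lipschitz. The *mixer* consists of a velocity $W$ and a diffusivity $D_{mix}\ge0$. Both vanish outside $B=B_R$, $R\ge1$, and are steady or periodic in time with a fixed period. The functions $W,D_{mix},\nabla D_{mix}$ and their Lipschitz constants are bounded by a fixed number $M$. The initial field is continuous, supported in $B$, not identically zero, and takes values in $[0,1]$.

For constant $V$, the field is washed out in the absence of mixing when $v=|V|/(2\sqrt{aD_0})>1$. Let $\mu_-^0<\mu_+^0$ be the roots of $D_0\mu^2-|V|\mu+a=0$. Straube and Pikovsky [1] related the field $\varepsilon_{eff}$ in the mixer to the growth rate $\lambda$ of the linear global mode:

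$$\varepsilon_{eff}\propto\lambda^{\beta_0},\qquad \beta_0=\max\Big(\frac1p,\frac1{\alpha_0-1}\Big),\qquad \alpha_0=\frac{\mu_+^0}{\mu_-^0}=\big(v+\sqrt{v^2-1}\big)^2 .\tag{2}$$

They derived this by asymptotic matching in one dimension and supported it by two-dimensional simulations.

We prove that, for any stationary ergodic incompressible throughflow in the washout regime, the field in the mixer satisfies

$$u(x,t)=e^{\min(\lambda,0)t}\Big(|\lambda|+\frac1t\Big)^{\beta+o(1)},\qquad \beta=\max\Big(\frac1p,\frac1{\alpha-1}\Big),\tag{3}$$

as $|\lambda|+1/t\to0$. Here

$$\alpha=\max\{s:\ K\cap sK\neq\emptyset\},\tag{4}$$

and $K\subset\mathbb R^d$ is a convex body determined by the unmixed flow. For a periodic flow, $K$ is computed from an eigenvalue problem on one cell. Formula (3) follows from a criterion valid for any bounded throughflow, with no periodicity or ergodicity. We also prove that $\beta\ge\beta_0$, where $\beta_0$ is evaluated at the mean velocity.

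Exponents built from the ratio of two spatial rates are known for nonlinear global modes and for pushed fronts [3–5]. The closest rigorous results are those of Tourniaire [6] and of Foutel-Rodier, Schertzer and Tourniaire [7]. They treat one-dimensional branching Brownian motion with constant drift, which corresponds to $p=1$, and identify this ratio as a stable index. The survival estimate of [7] anticipates the decay $t^{-\beta}$ in that setting. For general branching diffusions, [7] conjectures that the index is fixed by the tail of the ground state. Our criterion involves a quantity of this kind, although we do not address their conjecture on genealogies.

We borrow the ground-state transform [8], the subadditive treatment of Green's functions [9], and the averaging identity behind the enhancement of front speeds by incompressible flows [10]. Harnack inequalities, Schauder estimates and Gaussian bounds for diffusions with bounded drift [11] are used freely. Positive constants $c,C$ may depend on the fixed data, including $V,R,M$ and the initial field, but not on the mixer or on time. The symbol $\asymp$ means that a ratio lies between two such constants.

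## 2. Linear stability analysis

Let $L=D_0\nabla^2-V\cdot\nabla+a$, and let $\mathcal L$ be the corresponding operator with the mixer. In $B_n$ there is a positive time-periodic Dirichlet eigenfunction, $\partial_t\varphi_n=\mathcal L\varphi_n-\lambda_n\varphi_n$ [12]. The eigenvalues increase with $n$, and the growth rate is $\lambda=\lim\lambda_n\le a$.

By Harnack's inequality, a subsequence of the normalized $\varphi_n$ converges to a positive time-periodic function $\varphi$ with

$$\partial_t\varphi=\mathcal L\varphi-\lambda\varphi,\qquad \varphi\asymp1\ \text{on }B,\qquad |\nabla\varphi|+|\nabla^2\varphi|\le C\varphi .\tag{5}$$

Without the mixer we write $\lambda_0$ and $\psi$, so that $L\psi=\lambda_0\psi$. **We assume throughout that $\lambda_0<0$**, that is, the instability of the unmixed flow is convective. We put $\delta=|\lambda_0|/4$.

A threshold can always be reached. By (5), the mode of one mixer is a supersolution for a nearby mixer at a nearby rate, so $\lambda$ depends continuously on the mixer. Suppose that the mixer is steady and the total diffusivity is a constant $D$ in $B_r$. Multiply (5) by $\zeta^2/\varphi$, with $\zeta$ a cutoff in $B_r$, integrate, and complete the square. This gives

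$$\lambda\ge a-\frac{\sup_{B_r}|V+W|^2}{2D}-\frac{CD}{r^2}.$$

Thus a large stagnant zone, or a large zone of strong diffusion, has $\lambda>0$. As such a mixer is switched on gradually, $\lambda$ passes through all small values.

### 2.1. Response of the throughflow

Let $\xi_s$ be the diffusion with generator $L-a$. For $|\sigma|\le3\delta$, the response at $x$ to a source near $y$ is

$$G_\sigma(x,y)=\int_0^\infty e^{(a-\sigma)s}\,\mathsf P_x\big(\xi_s\in B(y,1)\big)\,ds .$$

After the transform by $\psi$, this is comparable to $\psi(x)/\psi(y)$ times the resolvent, at the rate $\sigma-\lambda_0\ge\delta$, of a diffusion with bounded drift. That resolvent lies between $ce^{-C|x-y|}$ and $Ce^{-c|x-y|}$. Since $|\nabla\log\psi|\le C$, we get

$$|\log G_\sigma(x,y)|\le C(1+|x-y|),\qquad G_\sigma(x,y)G_\sigma(y,x)\le Ce^{-c|x-y|}.\tag{6}$$

Stopping $\xi$ when it enters $B(y,1)$ and using Harnack's inequality gives

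$$G_\sigma(x,y)G_\sigma(y,z)\le C\,G_\sigma(x,z).\tag{7}$$

By (6) and (7), moving either argument by a distance $r$ changes $\log G_\sigma$ by at most $C(1+r)$. Finally, $\log G_\sigma$ is convex in $\sigma$, so (6) implies

$$|\log G_\sigma(x,y)-\log G_0(x,y)|\le C|\sigma|(1+|x-y|),\qquad|\sigma|\le2\delta.\tag{8}$$

We abbreviate $g_\sigma(y)=G_\sigma(y,0)$ and $q_\sigma(y)=G_\sigma(y,0)G_\sigma(0,y)$. The product $q_\sigma$ measures a round trip between the mixer and $y$. The nonlinear problem will be controlled by two functions of an amplitude $0<A\le1$:

$$\Psi_-(A)=\sup_y\,\min(1,Ag_0(y))^p\,q_0(y),\qquad \Psi_+(A)=\int\min(1,Ag_0(y))^p\,q_0(y)\,dy.\tag{9}$$

Neither depends on the mixer. Both are at least $cA^p$, as one sees by taking $y$ near the origin.

### 2.2. Periodic and random throughflows

In this subsection $V$ is incompressible, and is stationary and ergodic under translations of $\mathbb R^d$, with deterministic bounds. A random shift brings periodic and quasi-periodic flows into this class. The rate $\lambda_0$ is translation invariant and hence non-random. Brackets denote the expectation of the cross-sectional average, and $\bar V$ is the $\mathbb R^d$ component of $\langle V\rangle$.

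By (7), $C-\log G_0(x,y)$ is subadditive. It is also stationary and grows at most linearly. We apply the subadditive ergodic theorem in rational directions and interpolate using the continuity estimate stated after (7). This yields a non-random, convex, positively homogeneous function $m$ such that, almost surely,

$$G_0(0,y)=e^{-m(y)+o(|y|)},\qquad G_0(y,0)=e^{-m(-y)+o(|y|)}.\tag{10}$$

The same $m$ appears twice because $G_0(y,0)$ and $G_0(0,-y)$ have the same law. By (6), $m(y)+m(-y)\ge c|y|$. Therefore

$$K=\{k\in\mathbb R^d:\ k\cdot y\le m(y)\ \text{for all }y\}$$

is a compact convex set with nonempty interior and with support function $m$.

For $k$ in the interior of $K$, (10) shows that

$$f(x)=\int_0^\infty e^{as}\,\mathsf E_xe^{k\cdot\xi_s}\,ds$$

is finite. It solves $Lf=-e^{k\cdot x}$. Write $f=e^{k\cdot x+\chi}$. The function $\chi$ is stationary and bounded below. By the Harnack and Schauder estimates, its first and second derivatives are bounded. It satisfies

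$$D_0\nabla^2\chi+D_0|k+\nabla\chi|^2-V\cdot(k+\nabla\chi)+a=-e^{-\chi}.\tag{11}$$

The divergence of a bounded stationary Lipschitz field has mean zero. Hence $\langle\nabla^2\chi\rangle=0$. Truncating $\chi$ and using $\nabla\cdot V=0$, we also get $\langle\nabla\chi\rangle=0$ and $\langle V\cdot\nabla\chi\rangle=0$. Averaging (11) now gives

$$D_0|k|^2-\bar V\cdot k+a=-D_0\langle|\nabla\chi|^2\rangle-\langle e^{-\chi}\rangle<0.\tag{12}$$

Thus $K$ lies in the ball

$$K_0=\{k:\ D_0|k|^2-\bar V\cdot k+a\le0\},$$

which does not contain the origin. It follows that $v=|\bar V|/(2\sqrt{aD_0})>1$, and that the number $\alpha$ in (4) satisfies $1<\alpha<\infty$. Geometrically, $\alpha$ is the largest ratio of two points of $K$ on one ray from the origin.

For a periodic flow, let $H(k)$ be the principal eigenvalue of $L$ on functions of the form $e^{k\cdot x}\times$(periodic). It is convex in $k$, and $\lambda_0\le\min H$. We claim that

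$$K=\{k:\ H(k)\le0\}.\tag{13}$$

For $k$ interior to $K$, the function $f$ above is a strict supersolution, so $H(k)<0$. Conversely, if $H(k)<0$, comparison with the eigenfunction makes $f$ finite, and then (10) forces $k\in K$. Convexity gives (13).

In a periodic channel, where $d=1$ and we take $\bar V>0$, we have $K=[\mu_-,\mu_+]$ and $\alpha=\mu_+/\mu_-$. A path from $x$ to $z$ crosses every intermediate section, so (7) can be reversed for $y$ between $x$ and $z$. Then $\log G_0$ is additive over periods up to a bounded error, and (10) sharpens to

$$g_0(y)\asymp e^{\mu_-y}\ \ (y>0),\qquad g_0(y)\le C\ \ (y<0),\qquad q_0(y)\asymp e^{-(\mu_+-\mu_-)|y|}.\tag{14}$$

### 2.3. The global mode

We return to general $V$ and assume $|\lambda|\le\delta/2$. Let $\tau$ be the hitting time of $B$. For $z\notin B$,

$$\varphi(z,t)=\mathsf E_z\big[e^{(a-\lambda)\tau}\varphi(\xi_\tau,t-\tau);\ \tau<\infty\big].\tag{15}$$

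Indeed, the analogous formula with killing on $\partial B_n$ holds for $\varphi_n$ once $\lambda_n>\lambda_0$. We pass to the limit by dominated convergence, using $\mathsf E_z[e^{(a-\sigma)\tau};\tau<\infty]\asymp g_\sigma(z)$. In particular, $\varphi\asymp g_\lambda$ everywhere.

Put $D=D_0+D_{mix}$ and

$$\mathcal G=\nabla\cdot(D\nabla)+(2D\nabla\log\varphi-V-W)\cdot\nabla .$$

For fixed $t$, let $X_s$ be the diffusion with generator $\mathcal G$ evaluated at time $t-s$. We write $\mathbb P,\mathbb E$ for its law and expectation. Its drift is bounded by (5). Until it hits $B$, its law has density $e^{(a-\lambda)s}\varphi(\xi_s,t-s)/\varphi(z,t)$ with respect to that of $\xi$.

By (15), $X$ returns to $B$ almost surely, and

$$\mathbb E_ze^{\delta\tau}\le Cg_{\lambda-\delta}(z)/g_\lambda(z)\le Ce^{C|z|}.$$

Now start $X$ in $B$ and define the duration of one excursion by $\rho=\inf\{s\ge1:X_s\in B\}$. Since $X_1$ has Gaussian tails,

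$$\mathbb Ee^{\delta\rho}\le C.\tag{16}$$

This bound and those below are uniform in the starting point and in $t$.

We next show that $q_\lambda$ describes where the excursion goes:

$$\mathbb E\int_0^\rho \mathbf 1_{B(y,1)}(X_s)\,ds\le Cq_\lambda(y),\tag{17}$$

$$\mathbb P\big(X\text{ hits }B(y,1)\text{ before }\rho\big)\ge cq_\lambda(y)\qquad(|y|\ge R+5).\tag{18}$$

Let $G^B_\lambda\le G_\lambda$ be the response with absorption on $B$. For $z\notin B$, the change of measure gives

$$\mathbb E_z\int_0^\tau \mathbf 1_{B(y,1)}(X_s)\,ds\asymp G^B_\lambda(z,y)\,\frac{g_\lambda(y)}{g_\lambda(z)}.\tag{19}$$

The right side is at most $Ce^{C|z|}q_\lambda(y)$, which we average over $z=X_1$. Times $s\le1$ contribute at most $Ce^{-c|y|^2}\le Cq_\lambda(y)$. This proves (17).

For (18), let $f=G^B_\lambda(\cdot,y)$, and let $f_*$ be its maximum on the shell $R+1\le|z|\le R+2$. Take a cutoff $\zeta$ equal to $0$ on $B_{R+1}$ and to $1$ outside $B_{R+2}$. The interior gradient estimate gives

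$$(\lambda-L)(\zeta f)=\mathbf 1_{B(y,1)}+O(f_*)\mathbf 1_{B_{R+2}} .$$

Since $\lambda>\lambda_0$, the operator $\lambda-L$ can be inverted on functions bounded by a multiple of $\psi$. Evaluating the result at the origin, where $\zeta f=0$, we obtain $G_\lambda(0,y)\le Cf_*$.

By Harnack's inequality, $f\ge cG_\lambda(0,y)$ on a ball of radius $1/2$ around the maximum point. The position $X_1$ falls in this ball with probability at least $c$. From there, the mean occupation time (19) is at least $cq_\lambda(y)$. From any point of $B(y,1)$ it is at most $C$. The strong Markov property gives (18).

The saturation accumulated along a path will be measured by

$$Z_s=pa\int_0^se^{-p\lambda s'}\varphi_{s'}^p\,ds',\qquad \varphi_s=\varphi(X_s,t-s),\qquad Z=Z_\rho .$$

The final linear estimate is

$$cA^{C|\lambda|}\Psi_-(A)\le\mathbb E\min(1,A^pZ)\le CA^{-C|\lambda|}\Psi_+(A),\qquad 0<A\le1 .\tag{20}$$

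We first prove it without the factors $A^{\pm C|\lambda|}$, but with $Z^0=\int_0^\rho\varphi_s^p\,ds$ in place of $Z$ and with $g_\lambda,q_\lambda$ in (9).

For the lower bound, a path that hits $B(y,1)$ stays in $B(y,2)$ for a unit of time with conditional probability at least $c$. On this event $Z^0\ge cg_\lambda(y)^p$, and we apply (18). Points with $|y|<R+5$ contribute at most $CA^p$ to the supremum. They are covered by the first unit of time, which gives $\mathbb E\min(1,A^pZ^0)\ge cA^p$.

For the upper bound we may assume that $A$ is small. Let $I=\int_0^\rho\min(1,A\varphi_s)^p\,ds$. By (17), $\mathbb EI\le C\Psi_+$. If $A\varphi_s$ stays below $1$, then $A^pZ^0=I$. Otherwise, at the first time that $A\varphi_s=1$ the path is far from $B$, and with conditional probability at least $c$ it remains nearby for a unit of time. Hence this alternative has probability at most $C\,\mathbb EI$.

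It remains to restore the dependence on $\lambda$. All quantities being compared are at least $cA^p$. Put $n_A=C(1+\log(1/A))$ with $C$ large. By (6) and (16), discarding the points $|y|>n_A$ and the event $\rho>n_A$ changes each quantity by at most a factor of two. On what remains, (8) and the weight $e^{-p\lambda s}$ cost at most $e^{C|\lambda|n_A}\le CA^{-C|\lambda|}$. This proves (20).

## 3. Nonlinear analysis. The general scaling law

We first check that for $\lambda>0$ the field converges to a persistent state. If $C\psi>1$ on $B$, then $\min(1,C\psi)$ is a supersolution of (1) lying above $u$. For large $n$, a small multiple of $\varphi_n$ is a subsolution lying below $u$ after one period. The solutions starting from these two barriers converge monotonically, along periods, to positive periodic solutions $U_-\le U_+\le C\psi$.

Let $\theta\ge1$ be the maximum of $U_+/U_-$ on $B$ over a period. The function $(U_+-\theta U_-)_+$ vanishes on $B$ and is a subsolution of $\partial_tz=Lz$ outside $B$. It is therefore at most $Ce^{\lambda_0t}\psi$, and being periodic it is zero. The strong maximum principle gives $U_+\equiv\theta U_-$, which forces $\theta=1$.

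Thus $u$ approaches $U=U_\pm$ locally uniformly. Following [1], we take $\varepsilon_{eff}=U(0,t)$ as the order parameter. The estimates below hold at every phase of the period.

### 3.1. The amplitude near threshold

The relative amplitude $h=u/\varphi$ satisfies

$$\partial_th=\mathcal Gh+\lambda h-a\varphi^ph^{1+p},\qquad 0\le h\le Ce^{\lambda t}.$$

Along the diffusion of Section 2.3, $Y_s=h(X_s,t-s)$ therefore obeys

$$dY_s=(-\lambda Y_s+a\varphi_s^pY_s^{1+p})\,ds+d(\text{martingale}).\tag{21}$$

We compare $h$ with the solution of a Landau equation of non-integer order,

$$\dot{\mathcal A}=\lambda\mathcal A-\kappa^{-1}\mathcal A^{1+\kappa},\qquad \mathcal A(0)=1.$$

Here $\kappa$ ranges over a fixed compact subset of $(0,\infty)$, and $|\lambda|$ is small. With $J(t)=1+\int_0^te^{\kappa\lambda s}ds$, the solution is

$$\mathcal A(t)=e^{\lambda t}J(t)^{-1/\kappa}\asymp e^{\min(\lambda,0)t}\big(|\lambda|+1/t\big)^{1/\kappa}\qquad(t\ge1).\tag{22}$$

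Put $r(t)=\mathcal A(t)^\kappa=\dot J/J\le1$, and

$$Q(s)=\frac{e^{\lambda s}\mathcal A(t-s)}{\mathcal A(t)}=\Big[\frac{J(t)}{J(t-s)}\Big]^{1/\kappa},\qquad0\le s\le t.$$

The difference $J(t)-J(t-s)$ is bounded by $se^{\kappa|\lambda|s}$ times either of $\dot J(t-s)$ and $\dot J(t)$. With $j=1+se^{\kappa|\lambda|s}$, this gives $Q^\kappa\le\min(j,\,1+j^2r(t))$. Also, $J(t)-J(t-1)\ge c\dot J(t)$. Consequently,

$$1\le Q(s)\le1+Cr(t)e^{\delta s},\qquad Q(s)\ge1+c_0r(t)\ \text{ for }s\ge1,\tag{23}$$

with some $0<c_0\le1$. By (16) and (22), long excursions are negligible:

$$\mathbb P(\rho>t-1)\le Ce^{-\delta t/4}\,r(t)\qquad(t\ge1).\tag{24}$$

**Lower bound.** Suppose that $\mathbb E\min(1,A^pZ)\le C_1A^\kappa$ for $0<A\le1$. We show that $h\ge b\mathcal A$ on $B$ for $t\ge1$, with some $b>0$.

Fix $t_0>2$ so large that the right side of (24) is at most $c_0r(t)/8$ for $t\ge t_0$. Since the reaction term is nonnegative, $h\ge c$ on $B\times[1,t_0]$. For small $b$, the inequality therefore holds strictly up to time $t_0$. Suppose that equality first occurs at $(x,t)$, and put $A=b\mathcal A(t)$ and $r=r(t)$.

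Start $X$ at $x$ and consider

$$F_s=\big[(e^{\lambda s}Y_s)^{-p}+Z_s\big]^{-1/p}.$$

In Itô's formula, the drift in (21) cancels against $dZ_s$. The second-order term is nonpositive, because $y\mapsto(y^{-p}+z)^{-1/p}$ is concave for $z\ge0$. Hence $F$ is a nonnegative supermartingale on $[0,t-1]$, with $F_0=A$.

On the event $\rho\le t-1$ we have $e^{\lambda\rho}Y_\rho\ge AQ(\rho)\ge A(1+c_0r)$. On this event, therefore,

$$F_\rho\ge A(1+c_0r)\big[1-C\min(1,A^pZ)\big].$$

Optional stopping, together with $A^\kappa=b^\kappa r$, yields

$$1\ge(1+c_0r)\big(1-CC_1b^\kappa r-c_0r/8\big).$$

This is false once $CC_1b^\kappa\le c_0/8$, which proves the lower bound.

**Upper bound.** Suppose that $\mathbb E\min(1,A^pZ)\ge c_1A^\kappa$ for $0<A\le1$. We show that $h\le b\mathcal A$ on $B$, with some large $b$.

For a time $t_0\ge1$ to be chosen, take $b$ so large that $h(\cdot,0)\le b$ everywhere and the inequality is strict on $B\times[0,t_0]$. Suppose again that equality first occurs at $(x,t)$. Put $A=b\mathcal A(t)$, $r=r(t)$ and $\varrho=\min(\rho,t)$.

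By (21),

$$N_s=e^{\lambda s}Y_s/I_s,\qquad I_s=\exp\Big(a\int_0^s\varphi_{s'}^pY_{s'}^p\,ds'\Big),$$

defines a bounded martingale on $[0,t]$ with $N_0=A$. Differentiating $I_s^p$ gives the identity

$$I_s^p=1+\int_0^sN_{s'}^p\,dZ_{s'}.\tag{25}$$

At the end of the excursion, $e^{\lambda\varrho}Y_\varrho\le AQ(\varrho)$. Thus

$$\Delta_s=A\,\mathbb E[Q(\varrho)\mid\mathcal F_s]-N_{\min(s,\varrho)}$$

is a nonnegative martingale, where $\mathcal F_s$ is the history of $X$. By (16) and (23), its mean is at most $CAr$.

Doob's maximal inequality shows that $\sup_s\Delta_s\le A/2$ outside an event of probability at most $Cr$. When this bound holds, $N_s\ge A/2$ for all $s\le\varrho$, because $Q\ge1$. If also $\rho\le t$, then (25) gives $I_\rho^p\ge1+(A/2)^pZ$, and hence

$$\Delta_\rho\ge AQ(\rho)\,(1-1/I_\rho)\ge cA\min(1,A^pZ).$$

Taking expectations and using (24), we find $\mathbb E\min(1,A^pZ)\le C_2r$, with $C_2$ independent of $b$ and $t_0$. The hypothesis and monotonicity in $A$ then imply

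$$c_1\min(1,b^\kappa r)\le C_2r .$$

Choose $t_0$ large and $|\lambda|$ small, so that $r<c_1/C_2$ by (22). Then take $b^\kappa>C_2/c_1$. This is a contradiction, and the upper bound follows.

By (20), a power bound on $\Psi_\pm$ with exponent $\kappa$ supplies the corresponding hypothesis with exponent $\kappa\mp C|\lambda|$. This shift changes (22) only by a bounded factor, since $(|\lambda|+1/t)^{|\lambda|}\asymp1$. As $\varphi\asymp1$ on $B$, we have proved the following criterion.

**Theorem 1.** *Let $V$ be any bounded Lipschitz throughflow with $\lambda_0<0$, and let $\kappa>0$. If $\Psi_+(A)=O(A^\kappa)$ as $A\to0$, there are $c,\lambda_*>0$ such that, for every mixer with $|\lambda|\le\lambda_*$,*

$$u(x,t)\ge c\,e^{\min(\lambda,0)t}\big(|\lambda|+1/t\big)^{1/\kappa}\qquad(x\in B,\ t\ge1).$$

*If $A^\kappa=O(\Psi_-(A))$, the reverse inequality holds with a constant $C$ in place of $c$.*

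### 3.2. The critical exponent

We now evaluate (9) for the flows of Section 2.2. The function $m(y)+s\,m(-y)$ is the support function of $K-sK$. It is nonnegative everywhere exactly when $K$ meets $sK$.

This function is at least $c|y|$ for $s=1$ and is nonnegative for $s=\alpha$. By interpolation, it is at least $c_s|y|$, with $c_s>0$, for $1\le s<\alpha$. For $0<\gamma\le p$ with $\gamma<\alpha-1$, (10) therefore gives

$$\Psi_+(A)\le A^\gamma\int g_0(y)^{1+\gamma}G_0(0,y)\,dy\le CA^\gamma.\tag{26}$$

For $s>\alpha$ there is a unit vector $e$ with $m(e)+s\,m(-e)<0$. Then $\nu=-m(-e)>0$ and $m(e)<s\nu$. Fix $\eta>0$ and take

$$y=(1+\eta)\nu^{-1}\log(1/A)\,e.$$

For small $A$, (10) gives $Ag_0(y)\ge1$ and $q_0(y)\ge A^{(s-1)(1+\eta)}$. Hence

$$\Psi_-(A)\ge c\max\big(A^p,\ A^{(s-1)(1+\eta)}\big).\tag{27}$$

Thus both functions are $A^{\min(p,\alpha-1)+o(1)}$.

No loss in the exponent occurs in two cases. If $p<\alpha-1$, we may take $\gamma=p$ in (26). If the flow is a periodic channel and $p>\alpha-1$, we insert (14) into (9) and split at $y=\mu_-^{-1}\log(1/A)$, obtaining $\Psi_\pm\asymp A^{\alpha-1}$. Theorem 1 now gives our main result.

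**Theorem 2.** *Let $V$ be incompressible, stationary and ergodic, with $\lambda_0<0$. Define $\alpha$ by (4), and put*

$$\beta=\max\Big(\frac1p,\ \frac1{\alpha-1}\Big).$$

*For almost every realization and every $\eta>0$, there are $c,C,\lambda_*>0$ such that, for every mixer with $|\lambda|\le\lambda_*$, all $x\in B$ and all $t\ge1$,*

$$c\big(|\lambda|+1/t\big)^{\beta+\eta}\le e^{-\min(\lambda,0)t}\,u(x,t)\le C\big(|\lambda|+1/t\big)^{\beta-\eta}.\tag{28}$$

*One may take $\eta=0$ if $p<\alpha-1$, or if $d=1$, $V$ is periodic and $p\ne\alpha-1$. For periodic flows the conclusion holds for every shift, and $K$ is given by (13).*

Letting $t\to\infty$ with $\lambda>0$ gives $\varepsilon_{eff}=\lambda^{\beta+o(1)}$. At threshold, the field in the mixer decays as $t^{-\beta+o(1)}$. Below threshold it follows this power law until $t\sim1/|\lambda|$, and then decays at the linear rate.

The two branches of $\beta$ have a simple meaning. When $p<\alpha-1$, growth is arrested by the weak nonlinearity near the mixer. When $p>\alpha-1$, it is arrested by rare excursions to the distant region where the field has saturated. In a structured flow, the cheapest such excursion decides the exponent, and (4) performs this optimization over all directions.

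### 3.3. Dependence on the throughflow

Let $\alpha_0$, $\beta_0$ and $\mu^0_\pm$ be the quantities in (2) evaluated at $\bar V$, and put $e=\bar V/|\bar V|$. A ray at angle $\vartheta$ to $e$ meets $K_0$ between the roots of

$$D_0\mu^2-|\bar V|\mu\cos\vartheta+a=0.$$

Their ratio is at most $\alpha_0$, with equality only for $\vartheta=0$. Since $K\subset K_0$, we obtain $\alpha\le\alpha_0$.

Suppose that $\alpha=\alpha_0$. Then the boundary point $k_0=\mu^0_-e$ of $K_0$ belongs to $K$. Approach it by interior points of $K$. By (12), both $\langle|\nabla\chi|^2\rangle$ and $\langle e^{-\chi}\rangle$ tend to zero.

Multiply (11) by the bounded Lipschitz field $\Theta=D_0|k_0|^2-V\cdot k_0+a$. Average, and integrate the Laplacian by parts. In the limit only $\langle\Theta^2\rangle=0$ remains, so $V\cdot e$ is constant.

Conversely, if $V\cdot e$ is constant, the functions $e^{\mu^0_\pm e\cdot x}$ solve $Lf=0$. Stopping $\xi$ in $B(y,1)$ gives $G_0(0,y)\le Ce^{-\mu^0_\pm e\cdot y}$. Both points $\mu^0_\pm e$ then lie in $K$, and $\alpha=\alpha_0$.

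To find the range of $\alpha$, consider a channel with velocity $\bar V+s\,S_0(y)$ along its axis. Here $y$ is a periodic transverse coordinate, and $S_0$ is smooth, nonconstant and of mean zero. In this case

$$H(k)=a+D_0k^2-k\bar V+\max_{\|f\|_2=1}\int\big(-D_0f'^2-ks\,S_0f^2\big)\,dy .$$

The last term is nonnegative and convex in $k$. It tends to infinity with $s$, uniformly for $k\in K_0$. Thus $H$ is strictly convex, and the interval (13) varies continuously from $K_0$ until it collapses to a point at a finite value of $s$. Along the way, $\alpha$ takes every value in $(1,\alpha_0]$. We summarize these facts.

**Theorem 3.** *For the flows of Theorem 2, $\alpha\le\alpha_0$, with equality if and only if the velocity component along $\bar V$ is constant. Hence $\beta\ge\beta_0$. In the range $1<v\le(2+p)/(2\sqrt{1+p})$, where $\alpha_0-1\le p$, any variation of this component makes the inequality strict. For fixed $v>1$ and $p>0$, every value $\beta\in[\beta_0,\infty)$ is attained by a shear flow.*

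The difference from (2) is pronounced for the Poiseuille profile $Sy(1-y/w)$ between impermeable walls at $y=0$ and $y=w$. Reflection in the walls reduces this problem to a periodic cross-section, provided that $W$ is tangent to the walls and $\partial_yD_{mix}$ vanishes there.

Put $\ell=\sqrt{D_0/S}$, $k=z^{3/2}/\ell$ and $y=\ell y'$. Then $H=a+S(z^3-E)$, where $E$ is the lowest Neumann eigenvalue of

$$-\partial_{y'}^2+z^{3/2}y'(1-y'\ell/w).$$

By symmetry we may restrict to half of the channel. There the potential lies between $z^{3/2}y'/2$ and $z^{3/2}y'$, and it converges locally uniformly to the latter as $\ell/w\to0$. The variational principle gives $E\to\omega z$, where $-\omega\approx-1.0188$ is the first zero of the derivative of the Airy function. Therefore

$$H\to a+S(z^3-\omega z).$$

The limiting cubic has two simple positive roots when $a/S<2(\omega/3)^{3/2}\approx0.396$. The flow is then convectively unstable for small $D_0$. Since $H$ is convex in $k$, its two zeros converge to those of the limit. Solving the cubic gives

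$$\lim_{D_0\to0}\alpha=\left[\frac{\cos\frac{\pi-\vartheta}3}{\cos\frac{\pi+\vartheta}3}\right]^{3/2},\qquad\cos\vartheta=\frac{a}{2(\omega/3)^{3/2}S},\qquad 0<\vartheta<\frac\pi2 .\tag{29}$$

In this limit $v\to\infty$, so (2) applied to the mean velocity would give $\beta=1/p$. The true exponent is set by the ratio of the reaction rate to the wall shear, and it diverges as $\vartheta\to0$. The role of the wall layer in upstream propagation is familiar from flame flashback [13]. Formula (29) shows that this layer also determines the critical exponent.

## 4. Conclusions

We have derived the onset law of mixing-induced activity directly from the reaction-advection-diffusion equation, for non-uniform throughflows in any dimension. The exponent is the same for all localized steady or time-periodic mixers. It depends on the throughflow through the single number $\alpha$, and it controls both the persistent amplitude and the relaxation in time. The uniform-stream exponent of [1] is the sharp lower bound at a given mean velocity, while shear can make the exponent arbitrarily large.

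As in [1], the distance from threshold is measured by the growth rate $\lambda$. We have not determined the constant prefactor, nor the subpower factors that (28) allows outside the two cases with $\eta=0$. Throughflows that themselves depend on time are not covered.

## References

[1] A. V. Straube and A. Pikovsky, Phys. Scr. **T132**, 014035 (2008), arXiv:0812.3760; Phys. Rev. Lett. **99**, 184503 (2007).

[2] T. Tél, A. de Moura, C. Grebogi and G. Károlyi, Phys. Rep. **413**, 91 (2005).

[3] A. Couairon and J.-M. Chomaz, Physica D **108**, 236 (1997).

[4] D. A. Kessler, Z. Ner and L. M. Sander, Phys. Rev. E **58**, 107 (1998); W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[5] G. Birzu, O. Hallatschek and K. S. Korolev, Proc. Natl. Acad. Sci. USA **115**, E3645 (2018).

[6] J. Tourniaire, *A branching particle system as a model of semipushed fronts*, arXiv:2111.00096.

[7] F. Foutel-Rodier, E. Schertzer and J. Tourniaire, *Convergence of spatial branching processes to α-stable CSBPs: genealogy of semipushed fronts*, arXiv:2402.05096.

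[8] R. G. Pinsky, *Positive Harmonic Functions and Diffusion* (Cambridge University Press, 1995).

[9] A.-S. Sznitman, Commun. Pure Appl. Math. **47**, 1655 (1994); D. Boivin and T. T. H. Lê, arXiv:1901.05660.

[10] H. Berestycki, F. Hamel and N. Nadirashvili, J. Eur. Math. Soc. **7**, 173 (2005); J. Nolen and J. Xin, Ann. Inst. H. Poincaré C **26**, 815 (2009).

[11] G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996); D. G. Aronson, Ann. Scuola Norm. Sup. Pisa **22**, 607 (1968).

[12] P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity* (Longman, 1991).

[13] J. Daou and M. Matalon, Combust. Flame **124**, 337 (2001).
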